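# Strong convergence of the gradient method and of Nesterov's acceleration for nonlinear ill-posed problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Kindermann's strong convergence theorem for the gradient method and extend it to Nesterov's method without assuming convexity. In particular, consider an equation $F(x)=y$ with Lipschitz derivative and tangential cone constant $\eta$. We prove that the unmodified Nesterov iteration is a strongly convergent regularization method, locally. The standard damping $\alpha=3$ is admissible for $\eta<1/2$. The discrepancy principle stops after $o(\delta^{-1})$ steps for every factor $\tau>(1-\eta^2)^{-1/2}$. Counterexamples show that this threshold is optimal and that Lipschitz continuity of $F'$ cannot be weakened to uniform continuity.

## 1. Setting and previous results

Let $X$ be a real Hilbert space and $B=B_\rho(x^*)\subset X$ an open ball. Let $J:B\to[0,\infty)$ satisfy $J(x^*)=0$ and have an $L$-Lipschitz gradient, with $L<1$. As in [K17], the step size is absorbed into $J$. Put $S=\{p\in B:J(p)=0\}$.

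Given $1=t_0\le t_1\le\cdots$ and $x_{-1}=x_0$, consider
$$
z_k=x_k+\lambda_k(x_k-x_{k-1}),\qquad x_{k+1}=z_k-\nabla J(z_k),\qquad \lambda_k=\frac{t_k-1}{t_{k+1}}. \tag{1}
$$
We treat two cases.

* **(G)** $t_k\equiv1$. This is the gradient method.
* **(N)** $t_{k+1}-t_k\to\theta\in(0,\infty)$. This is Nesterov's method. It includes $\lambda_k=\frac{k-1}{k+\alpha-1}$ for $k\ge1$, with $\theta=\frac1{\alpha-1}$, and the FISTA parameters, with $\theta=\frac12$.

Write $T_k=t_1+\dots+t_k$. Thus $T_k=k$ in case (G), and $T_k\sim\theta k^2/2$ in case (N).

The main example is $J=\frac12\|F(\cdot)-y\|^2$, where $F$ maps into a Hilbert space $Y$ and satisfies the tangential cone condition
$$
\|F(z)-F(x)-F'(x)(z-x)\|\le\eta\|F(z)-F(x)\|\qquad(x,z\in B). \tag{TCC}
$$

**Kindermann's theorem.** The hypotheses in [K17] are, for some $\gamma\ge0$ and $\beta\in\mathbb R$:

* NC$(\gamma,\beta)$: if $J(w)\le\gamma J(x)$, then $\langle\nabla J(x),x-w\rangle\ge-\beta\|\nabla J(x)\|^2$.
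* $\gamma$-balancing: for every sequence $w_n\in B$ bounded away from $x^*$, there is $s>0$ with $J(x^*-s(w_n-x^*))\le\gamma J(w_n)$ for large $n$. We state this in the form used in his proof.

Assume also $\|x_0-x^*\|^2+\frac{(1+2\beta)^+}{1-L}J(x_0)<\rho^2$. He proves that in case (G) a subsequence converges strongly to a stationary point. If $x^*$ is the only stationary point, the whole sequence converges. So do the iterates with gradient errors of size $\delta$, stopped at $N_\delta\to\infty$ with $\delta N_\delta\to0$.

**Nesterov's method.** For linear equations its regularization theory is due to Neubauer [N] and Kindermann [K21]. For nonlinear equations, Hubmer and Ramlau [HR18] obtain weak convergence of a projected version when $J$ is locally convex and $\alpha>3$.

For convex functionals, weak convergence and the rate $o(k^{-2})$ hold for $\alpha>3$ [CD, AP]. Weak convergence for $\alpha=3$ was proved recently [JR, BFN], and strong convergence of FISTA can fail [W]. For even convex functionals, the continuous-time model converges strongly [ACPR].

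Under (TCC), strong convergence is known for methods that restrict or safeguard the extrapolation: two-point gradient methods [HR17], an adaptive heavy ball method [JH], and safeguarded Anderson acceleration [GLT]. Their analyses give the Landweber bound $O(\delta^{-2})$ on the stopping index. Hubmer and Ramlau [HR18, §1] point out that the two-point theory does not cover Nesterov's own parameters. Jin and Huang [JH, §1] describe the nonlinear case as largely open.

**The discrepancy principle.** The classical theorem [HNS] requires $\eta<\frac12$ and $\tau>2\frac{1+\eta}{1-2\eta}$. Hanke [H] obtained a factor that approaches $1$ for weak nonlinearity. The recent analyses [JH, GLT] require $\tau>\frac{1+\eta}{1-\eta}$.

## 2. Results

We use three conditions.

**(Q)** There are $a\ge0$ and $\beta\in\mathbb R$ such that
$$\langle\nabla J(x),x-p\rangle\ge aJ(x)-\beta\|\nabla J(x)\|^2\qquad(x\in B,\ p\in S).$$

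**(M)** For each $r>0$ there is $C_r$ such that, whenever $x,w\in B$, $J(w)\le J(x)$ and $\|w-x^*\|\ge r$,
$$-\langle\nabla J(x),w-x^*\rangle\le C_r\big(|\langle\nabla J(x),x-x^*\rangle|+\|\nabla J(x)\|^2\big).$$

**(C)** There is $\kappa\ge0$ such that, for $x,z\in B$,
$$J(x)\ge J(z)+\langle\nabla J(z),x-z\rangle-\kappa\big(\sqrt{J(x)}+\|x-z\|\big)\|x-z\|^2 .$$

Section 3 shows that Kindermann's hypotheses imply (M) and (Q) with $a=0$, and that (C) follows from smoothness alone.

All limits $\delta\to0$ below are uniform over the admissible errors. Each such statement includes that the iterates up to the stopping index are well defined for small $\delta$.

**Theorem 1.** *Assume (Q) and one of the following:*

* *case (G), with $\|x_0-x^*\|^2+\frac{(1+2\beta)^+}{1-L/2}J(x_0)<\rho^2$;*
* *case (N), with $a>2\theta$, condition (C), and $x_0$ sufficiently close to $x^*$.*

*Then:*

(a) *Iteration (1) is well defined. If $a>0$, then $J(x_k)=o(1/T_k)$.*

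(b) *If (M) holds, the whole sequence $x_k$ converges strongly to a stationary point $x_\infty\in B$.*

(c) *Suppose (M) holds and $J(x_\infty)=0$. The latter is automatic if $a>0$ or if $x^*$ is the only stationary point. Let $x_k^\delta$ be generated by (1) with arbitrary gradient errors of norm at most $\delta$. If $N_\delta\to\infty$ and $\delta T_{N_\delta}\to0$, then $x^\delta_{N_\delta}\to x_\infty$ strongly.*

For operator equations, $x_k^\delta$ denotes instead iteration (1) for $\frac12\|F(\cdot)-y^\delta\|^2$, where $\|y^\delta-y\|\le\delta$.

**Theorem 2.** *Let $F(x^*)=y$, let $F'$ be Lipschitz with $\|F'(x^*)\|<1$, and let (TCC) hold with $\eta<1$. Consider case (G), or case (N) with $\theta<1-\eta$. For every $x_0$ sufficiently close to $x^*$:*

(a) *The exact iterates converge strongly to a solution $x_\infty$, and $\|F(x_k)-y\|=o(T_k^{-1/2})$.*

(b) *If $N_\delta\to\infty$ and $\delta^2T_{N_\delta}\to0$, then $x^\delta_{N_\delta}\to x_\infty$ strongly.*

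(c) *Let $\tau>(1-\eta^2)^{-1/2}$ and $N_\delta=\min\{k:\|F(x_k^\delta)-y^\delta\|\le\tau\delta\}$. Then $N_\delta$ is finite for small $\delta$, with*
$$N_\delta=o(\delta^{-2})\ \text{ in case (G)},\qquad N_\delta=o(\delta^{-1})\ \text{ in case (N)}.$$
*Moreover $\operatorname{dist}(x^\delta_{N_\delta},\Sigma)\to0$, where $\Sigma=\{x_\infty\}\cup\{x_k:F(x_k)=y\}$ is a compact set of solutions. In case (G), $\Sigma=\{x_\infty\}$. In either case, if $\ker F'(x^*)\subset\ker F'(x)$ on $B$, then $\Sigma$ consists only of the solution nearest to $x_0$.*

(d) *In case (N), put $A=F'(x^*)$. Suppose that $x_0-x^*\in\operatorname{ran}A^*$ and that $F'(x)=R_xA$ with $\|R_x-I\|\le\kappa_0\|x-x^*\|$. Then $\|x_k-x^*\|=O(1/k)$, and the a priori choice $N_\delta\asymp\delta^{-1/2}$ gives*
$$\|x^\delta_{N_\delta}-x^*\|=O(\sqrt\delta).$$

For the standard parameters, $\theta<1-\eta$ means $\alpha>1+\frac1{1-\eta}$. For $\alpha=3$ this is exactly the classical condition $\eta<\frac12$. Part (d) reaches the usual optimal order in $\delta^{-1/2}$ steps, compared with $\delta^{-1}$ for Landweber iteration.

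**Theorem 3.** *Fix $\eta\in(0,1)$.*

(a) *For every $\tau<(1-\eta^2)^{-1/2}$ there is an operator satisfying the hypotheses on $F$ in Theorem 2 with the following property. For some $x_0$ arbitrarily close to $x^*$ and some data with $\delta_n\to0$, the discrepancy principle never stops, in either case (G) or (N).*

(b) *For every sequence of type (N) there is an injective $F:\ell^2\to\ell^2$ satisfying (TCC) globally, with $F(0)=0$, $\|F'\|\le\frac12$ and $F'$ uniformly continuous, such that the exact iterates for $y=0$ are unbounded for some $x_0$ arbitrarily close to $0$.*

**What is new.** Case (G) of Theorem 1 contains Kindermann's strong convergence theorems. It gives convergence of the whole sequence without uniqueness and allows arbitrary gradient errors. This part is a refinement of his argument.

The main advances, which to my knowledge are new, are case (N) of Theorems 1 and 2, the optimal discrepancy threshold, and Theorem 3. The accelerated results are local and need $a>0$. I do not treat the endpoints $a=2\theta$ and $\tau=(1-\eta^2)^{-1/2}$.

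**Method and credit.** The energy below is of the type used in [SBC, CD, AP]. The threshold $\alpha=1+2/a$ appears for the continuous-time model in [ADR]. Lower curvature bounds are used for nonconvex acceleration in [HADR, GW]. The observation here is that the negative curvature is at most of order $\sqrt J$. Along the iteration this is a small multiple of $1/k$, so the damping absorbs it. The Cauchy argument adapts [HNS, K17]. Tracking the source element in Theorem 2(d) follows an idea of Q. Jin, as used in [GLT].

## 3. When the conditions hold

**Lemma 4.**

1. *NC$(\gamma,\beta)$ and $\gamma$-balancing imply (M) and (Q) with $a=0$.*
2. *A convex $J$ satisfies (Q) with $a=1$, $\beta=0$, and (C) with $\kappa=0$.*
3. *(TCC) with $\eta<1$ implies (M) and (Q) with $a=2(1-\eta)$, $\beta=0$.*
4. *If $\|F'\|\le1$ and $F'$ is $\Lambda$-Lipschitz, then $\frac12\|F(\cdot)-\tilde y\|^2$ satisfies (C) with $\kappa=\Lambda$, for every $\tilde y$.*
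5. *Every nonnegative $C^4$ functional with $J(x^*)=0$ satisfies (C) near $x^*$.*

*Proof.* 1. Taking $w=p\in S$ in NC gives (Q). If (M) fails for some $r$, choose pairs $x_n,w_n$ violating it with constant $n$. For large $n$, balancing allows us to apply NC at $x_n$ with $w=x^*-s(w_n-x^*)$. This gives
$$-s\langle\nabla J(x_n),w_n-x^*\rangle\le\langle\nabla J(x_n),x_n-x^*\rangle+\beta\|\nabla J(x_n)\|^2,$$
a contradiction for large $n$.

2. This is the gradient inequality for convex functions.

3. (TCC) gives $\langle F'(x)(x-p),F(x)-y\rangle\ge(1-\eta)\|F(x)-y\|^2$, which is (Q). If $J(w)\le J(x)$, then
$$\|F'(x)(w-x^*)\|\le(1+\eta)\big(\|F(w)-F(x)\|+\|F(x)-y\|\big)\le3(1+\eta)\|F(x)-y\|.$$
Hence (M) holds with $C_r=3(1+\eta)/(1-\eta)$.

4. Call the functional $f$. Then $f(x)-f(z)-\langle\nabla f(z),x-z\rangle$ equals
$$\tfrac12\|F(x)-F(z)\|^2+\langle F(z)-\tilde y,\,F(x)-F(z)-F'(z)(x-z)\rangle.$$
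This is at least $-\frac\Lambda2\big(\sqrt{2f(x)}+\|x-z\|\big)\|x-z\|^2$.

5. For $x$ near $x^*$, $\|h\|=1$ and small $s$,
$$0\le J(x+sh)+J(x-sh)\le2J(x)+s^2J''(x)[h,h]+Cs^4.$$
Take $s=J(x)^{1/4}$, or let $s\to0$ if $J(x)=0$. This gives the classical bound $J''(x)\ge-C\sqrt{J(x)}\,I$. Taylor's formula and the Lipschitz continuity of $J''$ now give (C). ∎

## 4. The energy inequality

Put $b=\beta^+$ and $\Delta_k=t_{k+2}^2-t_{k+1}^2\ge0$. Fix $c\in(0,1)$, $a'\in[0,a]$ and $k_0\ge1$ such that
$$
\Delta_k\le ca't_{k+1},\qquad (1-L)t_{k+1}\ge c(2b+3)\qquad(k\ge k_0). \tag{2}
$$
In case (G), take $a'=0$ and $c=(1-L)/(2b+3)$. In case (N), take $a'<a$ and $c<1$ with $ca'>2\theta$. Then (2) holds for large $k_0$, because $\Delta_k/t_{k+1}\to2\theta$ and $t_k\to\infty$.

For a functional $f\ge0$ and a centre $p$, define
$$v_k=x_k-x_{k-1},\qquad u_k=x_k+(t_k-1)v_k,\qquad g_k=\nabla f(z_k),$$
$$q_k=\langle g_k,z_k-p\rangle+(b+1)\|g_k\|^2,\qquad P_k=t_{k+1}^2f(x_k)+\tfrac12t_k^2\|v_k\|^2,$$
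$$
E_k=t_{k+1}^2f(x_k)+\tfrac c2\|u_k-p\|^2+\tfrac12\big((1-c)t_k^2+ct_k\big)\|v_k\|^2. \tag{3}
$$
With $C$ depending only on $c$,
$$
\|x_k-p\|+t_k\|v_k\|+t_k\sqrt{f(x_k)}\le C\sqrt{E_k}. \tag{4}
$$

**Lemma 5.** *Let $f:B\to[0,\infty)$ have an $L$-Lipschitz gradient and, in case (N), satisfy (C). Suppose $B_r(p)\subset B$ and $\|\nabla f(p)\|\le r/8$. There is $e_*>0$, depending only on $r,\kappa,c$, with the following property.*

*Let $k\ge k_0$, and let $x_k\in B$, $x_{k-1}\in X$ be any points with $E_k\le e_*$. Then $z_k$ and $x_{k+1}=z_k-g_k$ lie in $B_{r/4}(p)$, $f(x_{k+1})\le f(z_k)$, and*
$$
P_{k+1}\le P_k+\Delta_kf(x_{k+1}), \tag{5}
$$
$$
E_{k+1}+\tfrac{1-c}2t_k\|v_k\|^2+ct_{k+1}q_k\le E_k+\Delta_kf(x_{k+1}). \tag{6}
$$

*Proof.* Write $s=t_k$, $t=t_{k+1}$, $v=v_k$, $g=g_k$ and $d=z_k-x_k=\lambda_kv$. Put $\omega=\kappa(\sqrt{f(x_k)}+\|d\|)$ in case (N), and $\omega=0$ in case (G).

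By (4), we can choose $e_*$ so that
$$\|z_k-p\|<r/16,\qquad \omega s\le(1-c)/2.$$
Then $\|x_{k+1}-p\|\le2\|z_k-p\|+\|\nabla f(p)\|<r/4$.

The descent lemma and (C) give
$$f(x_{k+1})\le f(z_k)-(1-\tfrac L2)\|g\|^2,\qquad f(z_k)\le f(x_k)+\langle g,d\rangle+\omega\|d\|^2.$$
The second inequality is trivial in case (G), where $d=0$. Since $v_{k+1}=d-g$,
$$f(x_{k+1})+\tfrac12\|v_{k+1}\|^2\le f(x_k)+(\tfrac12+\omega)\|d\|^2-\tfrac{1-L}2\|g\|^2.$$
Multiply by $t^2$, and use $td=(s-1)v$ and the bound on $\omega s$. We obtain
$$
P_{k+1}\le P_k+\Delta_kf(x_{k+1})-\Big(\tfrac12+\tfrac{1+c}2(s-1)\Big)\|v\|^2-\tfrac{1-L}2t^2\|g\|^2. \tag{7}
$$
This proves (5).

Let $h_k=\frac12\|x_k-p\|^2$ and $H_k=h_k+(t_k-1)(h_k-h_{k-1})$. Expanding the square shows
$$H_k=\tfrac12\|u_k-p\|^2-\tfrac12t_k(t_k-1)\|v_k\|^2,$$
so $E_k=P_k+cH_k$. Also
$$h_{k+1}-h_k=\lambda_k(h_k-h_{k-1})+\tfrac12\lambda_k(1+\lambda_k)\|v\|^2-\langle g,z_k-p\rangle+\tfrac12\|g\|^2.$$
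We have $H_{k+1}=h_k+t(h_{k+1}-h_k)$, $t\lambda_k=s-1$ and $0\le\lambda_k\le1$. Therefore
$$
H_{k+1}\le H_k+(s-1)\|v\|^2-t\langle g,z_k-p\rangle+\tfrac t2\|g\|^2. \tag{8}
$$
Add $c$ times (8) to (7). The coefficient of $\|v\|^2$ is $-\frac12-\frac{1-c}2(s-1)\le-\frac{1-c}2s$. By (2), the coefficient of $\|g\|^2$ is at most $-ct(b+1)$. This proves (6). ∎

For $f=J$ and $p\in S$, condition (Q) gives
$$
q_k\ge aJ(z_k)+\|g_k\|^2,\qquad |\langle g_k,z_k-p\rangle|+\|g_k\|^2\le(b+3)q_k. \tag{9}
$$

**Lemma 6.** *In Lemma 5, let $f=J$ satisfy (Q) and let $p\in S$. If instead $x_{k+1}=z_k-g_k-\xi$ with $\|\xi\|\le r/4$, then*
$$\sqrt{E_{k+1}}\le\sqrt{E_k}+Ct_{k+1}\|\xi\|,$$
*where $C$ depends only on $c$ and the sequence $(t_j)$.*

*Proof.* For $\xi=0$, (2) and (9) give $\Delta_kJ(x_{k+1})\le ct_{k+1}q_k$. So $E_{k+1}\le E_k$ by (6).

For $x\in B_{r/2}(p)$, the point $x-\nabla J(x)$ lies in $B$. The descent lemma and $J\ge0$ give $\|\nabla J(x)\|^2\le2J(x)$. Thus $\sqrt J$ is $1$-Lipschitz on $B_{r/2}(p)$.

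By (3), $\sqrt{E_{k+1}}$ is the norm of a triple in $\mathbb R\times X\times X$. For fixed $x_k$, each entry is a $Ct_{k+1}$-Lipschitz function of $x_{k+1}\in B_{r/2}(p)$. The claim follows. ∎

## 5. Proof of Theorem 1

Take $f=J$ and $p=x^*$. We first prove (a), together with the following facts:

(i) The iterates stay in a closed ball contained in $B$, and $\sum t_{k+1}q_k<\infty$.

(ii) $t_kv_k\to0$, and $\|u_k-x^*\|$ converges.

(iii) Infinitely many indices $\ell$ are *good*: for each $k<\ell$, either $J(z_\ell)\le J(z_k)$ or $g_k=0$.

**Case (G).** Here $u_k=z_k=x_k$. Let
$$\Phi(x)=\|x-x^*\|^2+\frac{(1+2\beta)^+}{1-L/2}J(x).$$
Suppose $x_k\in B$ and $\Phi(x_k)\le\Phi(x_0)$. For $s\in[0,1]$, as long as $x=x_k-sg_k$ remains in $B$,
$$\|x-x^*\|^2\le\|x_k-x^*\|^2+s(1+2\beta)\|g_k\|^2,\qquad J(x)\le J(x_k)-s(1-\tfrac L2)\|g_k\|^2.$$
Hence $\Phi(x)\le\Phi(x_0)<\rho^2$, and the segment cannot reach $\partial B$. By induction the iteration is well defined, $J(x_k)$ is nonincreasing, and $\sum\|g_k\|^2<\infty$.

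The identity
$$\|x_{k+1}-x^*\|^2=\|x_k-x^*\|^2-2q_k+(2b+3)\|g_k\|^2$$
now gives (i) and (ii). Every index is good. If $a>0$, then $J(x_k)$ is monotone and summable by (9), so it is $o(1/k)$.

**Case (N).** The first $k_0$ steps depend continuously on $x_0$ and are stationary for $x_0=x^*$. So for $x_0$ close to $x^*$ they are well defined and $E_{k_0}\le e_*$, where $r=\rho$.

By induction, Lemma 5, (2) and (9) give, for all $k\ge k_0$,
$$E_{k+1}+\tfrac{1-c}2t_k\|v_k\|^2+c(1-a'/a)t_{k+1}q_k\le E_k.$$
Thus (i) holds and $E_k$ converges. Since $J(x_{k+1})\le J(z_k)\le q_k/a$, also
$$\sum P_k/t_k<\infty,\qquad\sum\Delta_kJ(x_{k+1})<\infty.$$
By (5), $P_k$ converges. Its limit is zero because $\sum1/t_k=\infty$. This proves (a), and (ii) follows from (3).

Finally, $J(z_k)\to0$. Given $n$, let $\ell>n$ be the first index for which $J(z_\ell)$ is at most every positive value among $J(z_0),\dots,J(z_n)$. This index is good, since $J(z_k)=0$ implies $g_k=0$. So (iii) holds.

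**Proof of (b).** Translate so that $x^*=0$. From (1),
$$u_{k+1}=u_k-t_{k+1}g_k.$$
By (ii), $u_k-x_k\to0$ and $u_k-z_k\to0$. Let $R=\lim\|u_k\|$. If $R=0$, we are done.

Otherwise $\|z_\ell\|\ge R/2$ for large $\ell$. For large $n$ and good $\ell>n$, (M) and (9) give
$$\langle u_\ell-u_n,z_\ell\rangle=-\sum_{k=n}^{\ell-1}t_{k+1}\langle g_k,z_\ell\rangle\le C\sum_{k\ge n}t_{k+1}q_k.$$
Since $(u_k)$ is bounded,
$$
\begin{aligned}
\|u_n-u_\ell\|^2&=\|u_n\|^2-\|u_\ell\|^2+2\langle u_\ell-u_n,u_\ell\rangle\\
&\le\|u_n\|^2-\|u_\ell\|^2+C\|u_\ell-z_\ell\|+C\sum_{k\ge n}t_{k+1}q_k.
\end{aligned}
$$
The right side tends to zero as $n\to\infty$, uniformly in good $\ell>n$. Comparing $u_n$ and $u_m$ with one good $\ell>\max(n,m)$ shows that $(u_k)$ is Cauchy.

So $u_k,x_k,z_k$ have a common limit $x_\infty\in B$. It is stationary because $g_k\to0$. If $a>0$, then (Q) gives $J(x_\infty)=0$.

**Proof of (c).** Now centre the energy at $p=x_\infty\in S$. In both cases $P_k\to0$, so the exact energies satisfy
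$$E_k\to0. \tag{10}$$
Let $E_k^\delta$ be the energies of the perturbed iterates. For fixed $m$, continuity gives $E_m^\delta\to E_m$.

Choose $m\ge k_0$ with $E_m<e_*$. For small $\delta$, induction with Lemma 6 gives
$$\sqrt{E_k^\delta}\le\sqrt{E_m^\delta}+C\delta T_k\le\sqrt{e_*}\qquad(m\le k\le N_\delta).$$
By (4), $\limsup_{\delta\to0}\|x^\delta_{N_\delta}-x_\infty\|\le C\sqrt{E_m}$. Let $m\to\infty$. ∎

## 6. Proof of Theorem 2

Let $f=\frac12\|F(\cdot)-y^\delta\|^2$, and let $\Lambda$ be the Lipschitz constant of $F'$. The Lipschitz constant of $\nabla f$ is at most
$$\sup_B\|F'\|^2+\Lambda\sup_B\|F-y^\delta\|.$$
Shrink $B$ so that this is at most a fixed $L<1$ for all small $\delta\ge0$. By Lemma 4, Theorem 1 applies to the exact functional with $a=2(1-\eta)$ and $\beta=0$. This proves (a).

Take $p=x_\infty$. Since $\|\nabla f(p)\|\le\delta$, Lemma 5 applies to $f$ with constants independent of small $\delta$. Write $E_k^\delta$ for the energy of $f$ along the noisy iterates. Again $E_m^\delta\to E_m$ for fixed $m$, and (10) holds. Below, $z_k,v_k,q_k$ refer to the noisy iteration.

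For $z\in B$, put $U=\|F(z)-y^\delta\|$ and $U_0=\|F(z)-y\|$. By (TCC),
$$\langle\nabla f(z),z-p\rangle\ge\langle F(z)-y^\delta,F(z)-y\rangle-\eta UU_0.$$
We estimate the right side in two ways. The Cauchy–Schwarz and triangle inequalities give
$$
\langle\nabla f(z),z-p\rangle\ge(1-\eta)U^2-(1+\eta)\delta U. \tag{11}
$$
Polarization gives
$$
\langle\nabla f(z),z-p\rangle\ge\tfrac12(U^2+U_0^2-\delta^2)-\eta UU_0\ge\tfrac12\big((1-\eta^2)U^2-\delta^2\big). \tag{12}
$$

**Proof of (b).** Fix $a''\in(a',a)$. By (11) and Young's inequality, $q_k\ge a''f(z_k)-C\delta^2$. So (2) and (6) give constants $c_1,C_1>0$ such that
$$
E^\delta_{k+1}+c_1t_k\big(\|v_k\|^2+f(z_k)\big)\le E_k^\delta+C_1t_{k+1}\delta^2 \tag{13}
$$
whenever $k\ge k_0$ and $E_k^\delta\le e_*$. By induction, for $n\ge m\ge k_0$,
$$
E_n^\delta\le E_m^\delta+C_1\delta^2T_n,\quad\text{provided the right side is at most }e_*. \tag{14}
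$$
Take $n=N_\delta$, let $\delta\to0$ and then $m\to\infty$, and use (4) and (10).

**Proof of (c).** We show that $\delta^2T_{N_\delta}\to0$. Put $\nu=\frac12((1-\eta^2)\tau^2-1)>0$.

Fix $0<\varepsilon\le e_*/(2C_1)$, and let $M=M_\delta$ be the largest index with $\delta^2T_M\le\varepsilon$. Then $\delta^2T_M\to\varepsilon$. For each large fixed $m$ and all small $\delta$, (14) holds for $m\le n\le M$.

Suppose that, along a sequence $\delta\to0$, the rule does not stop at any index up to $M$. For $m\le k<M$,
$$f(z_k)\ge f(x^\delta_{k+1})>\tau^2\delta^2/2,$$
so $q_k\ge\nu\delta^2$ by (12). Insert this and $f(x^\delta_{k+1})\le E^\delta_{k+1}/t_{k+2}^2$ into (6), and divide by $t_{k+1}^2$:
$$\frac{E^\delta_{k+1}}{t_{k+2}^2}+\frac{c\nu\delta^2}{t_{k+1}}\le\frac{E_k^\delta}{t_{k+1}^2}.$$
Summing and using (14), we obtain for $m\le n<M$
$$
c\nu\sum_{k=n}^{M-1}\frac1{t_{k+1}}\le\frac{E_m^\delta}{\delta^2t_{n+1}^2}+C_1\frac{T_n}{t_{n+1}^2}. \tag{15}
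$$

In case (G), take $n=m$, multiply by $\delta^2$ and let $\delta\to0$. This gives $c\nu\varepsilon\le E_m$, which contradicts (10).

In case (N), take $n=\lfloor\sigma M\rfloor$ with fixed $\sigma\in(0,1)$. As $\delta\to0$, the sum tends to $\theta^{-1}\log(1/\sigma)$. Also $\delta^2t_{n+1}^2\to2\theta\sigma^2\varepsilon$ and $T_n/t_{n+1}^2\to1/(2\theta)$. Thus (15) yields
$$c\nu\log\frac1\sigma\le\frac{E_m}{2\sigma^2\varepsilon}+\frac{C_1}2.$$
Letting first $m\to\infty$ and then $\sigma\to0$ gives a contradiction.

Hence $N_\delta\le M_\delta$ for small $\delta$. Since $\varepsilon$ was arbitrary, $\delta^2T_{N_\delta}\to0$.

Every sequence $\delta\to0$ has a subsequence on which $N_\delta\to\infty$ or $N_\delta\equiv N$. In the first case, the proof of (b) gives convergence to $x_\infty$. In the second, $x_N^\delta\to x_N$ and $F(x_N)=y$. So $\operatorname{dist}(x^\delta_{N_\delta},\Sigma)\to0$.

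In case (G), the exact iteration is constant once it reaches a solution, so $\Sigma=\{x_\infty\}$. Finally, (TCC) implies $S=B\cap(x^*+\ker F'(x^*))$. Under the kernel condition, all iterates lie in $x_0+(\ker F'(x^*))^\perp$. These two affine spaces meet only at the projection of $x_0$ onto the first.

**Proof of (d).** The kernel condition holds and $x_0-x^*\perp\ker A$, so $p=x_\infty=x^*$. Fix $\Gamma>0$. It suffices to prove
$$
\|x_k^\delta-x^*\|\le C/k\qquad(1\le k\le\Gamma\delta^{-1/2}) \tag{16}
$$
uniformly for small $\delta\ge0$, with no upper limit on $k$ when $\delta=0$. All indices below are in this range. By (10) and (14), we can make $E_k^\delta$ as small as we wish for all $k\ge m$, by choosing $m$ large and then $\delta$ small.

Write $x_0-x^*=A^*w_0$ and $w_{-1}=w_0$. Then $x_k^\delta-x^*=A^*w_k$, where
$$\tilde w_k=w_k+\lambda_k(w_k-w_{k-1}),\qquad w_{k+1}=\tilde w_k-R_{z_k}^*(F(z_k)-y^\delta).$$
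This is iteration (1) for $\phi(w)=\frac12\|A^*w\|^2$, with gradient errors
$$\xi_k=R_{z_k}^*(F(z_k)-y^\delta)-A(z_k-x^*).$$

The functional $\phi$ satisfies (Q) and (C) with the same $a$ and $L$, and with $\beta=\kappa=0$. Let $d_k^2$ be its energy (3), centred at $0$, with $d_k\ge0$. By homogeneity, Lemma 6 applies without smallness restrictions. Thus $d_{k+1}\le d_k+Ck\|\xi_k\|$.

By (4) and (TCC),
$$\|x_k^\delta-x^*\|+\|z_k-x^*\|\le\frac{Cd_k}k,\qquad\|A(z_k-x^*)\|\le2\|F(z_k)-y\|\le\frac{C\sqrt{E_k^\delta}}k+2\delta.$$
Integrating $F'$ along a segment gives
$$\|F(z)-y-A(z-x^*)\|\le\kappa_0\|z-x^*\|\,\|A(z-x^*)\|.$$
Consequently $\|\xi_k\|\le C\|z_k-x^*\|\|A(z_k-x^*)\|+C\delta$, and
$$d_{k+1}\le\Big(1+C_2\sqrt{E_k^\delta}\big/k\Big)d_k+C_2k\delta,$$
with $C_2$ independent of $m$ and $\delta$. Gronwall's inequality gives
$$
d_k\le(d_m+C_2\Gamma^2)\exp\Big(C_2\sum_{j=m}^{k-1}\sqrt{E_j^\delta}\big/j\Big). \tag{17}
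$$
Fix $m$ so that $E_j^\delta\le e_*$ and $C_2\sqrt{E_j^\delta}\le\frac12$ for $j\ge m$ and small $\delta$. Since $d_m$ is bounded in $\delta$, we get $d_k\le C\sqrt k$.

We now improve this bound. By (3) and $f(x_k^\delta)\le2f(z_k)+\|v_k\|^2$,
$$E_k^\delta\le Ck^2\big(\|v_k\|^2+f(z_k)\big)+Cd_k^2/k^2.$$
Insert this into (13) and use $k\delta^2\le\Gamma^4/k^3$. For some $\sigma\in(0,1)$,
$$E^\delta_{k+1}\le(1-\sigma/k)E_k^\delta+C/k^2.$$
Since $(k+1)^\sigma(1-\sigma/k)\le k^\sigma$, it follows that $E_k^\delta\le Ck^{-\sigma}$. The sum in (17) is therefore bounded. So $d_k\le C$, which proves (16). ∎

## 7. Proof of Theorem 3

### (a) The discrepancy threshold

Put $\bar\eta=\sqrt{1-\eta^2}$ and $\chi(s)=(1+|s|)^{-\varepsilon}$. Choose $\varepsilon\in(0,1)$ so small that $K:=4^\varepsilon/(1-\varepsilon)\le1+\bar\eta$. Define $G:\mathbb R\to\mathbb R^2$ by
$$G(0)=0,\qquad G'(s)=\big(\bar\eta,\ \eta(1-\chi(s))\big).$$
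Then $|G'|\le1$ and $G'$ is Lipschitz.

We check (TCC). Let $\bar\chi$ be the mean of $\chi$ between $s$ and $s'$, and let $h=|s'-s|>0$. If $h\le|s|/2$, then $\bar\chi\le2^\varepsilon\chi(s)$. Otherwise, since $\chi$ is even and decreases in $|s|$,
$$\bar\chi\le\frac2h\int_0^{h/2}\chi\le\frac{\chi(h/2)}{1-\varepsilon}\le K\chi(s).$$
In both cases $\bar\chi-\chi(s)\le\bar\eta$. Also $\chi(s)-\bar\chi\le1-\bar\chi$. Therefore
$$|\chi(s)-\bar\chi|\le\max(\bar\eta,1-\bar\chi)\le\sqrt{\bar\eta^2+\eta^2(1-\bar\chi)^2}.$$
Multiplying by $\eta h$ gives (TCC) for $G$.

As $s\to\infty$, $G(s)/s\to(\bar\eta,\eta)$. Choose $s_*>0$ such that $G_*=G(s_*)=(G_1,G_2)$ satisfies $|G_*|/G_1>\tau$. Put $\tilde y=(0,|G_*|^2/G_2)$. Direct calculation gives
$$G'(0)\perp\tilde y,\qquad \frac{|\tilde y|}{|\tilde y-G_*|}=\frac{|G_*|}{G_1}>\tau.$$

With $\ell_n=2^{-n}$ for $n\ge1$, define $F:\ell^2\to\ell^2(\mathbb R^2)$ by
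$$F(x)_n=\ell_n^2\,G\big(x^{(n)}/\ell_n\big),$$
where $x^{(n)}$ is the $n$th coordinate. Then $\|F'\|\le\frac12$ and $F'$ is Lipschitz. Summing squares gives (TCC).

Let $x^*=(s_*\ell_n)_n$ and $y=F(x^*)$. Let $x_0$ agree with $x^*$ in the first $m$ coordinates and vanish in the rest. It is arbitrarily close to $x^*$ for large $m$.

For $n>m$, replace the $n$th block of $y$ by $\ell_n^2\tilde y$. The noise level is $\delta_n=\ell_n^2|\tilde y-G_*|\to0$. The iteration acts coordinatewise, and its $n$th coordinate stays at the stationary point $0$. So the residual is always at least $\ell_n^2|\tilde y|>\tau\delta_n$.

### (b) Divergence without a Lipschitz derivative

Choose $\varepsilon\in(0,1)$ with $2\varepsilon/(1-\varepsilon)\le\eta$. For $\sigma=1/n$, consider the scalar recursion
$$
s_{-1}=s_0=1,\qquad \zeta_k=s_k+\lambda_k(s_k-s_{k-1}),\qquad s_{k+1}=\big(1-\sigma^2(1+\varepsilon_k)\big)\zeta_k. \tag{18}
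$$

*Step 1: for each large $n$, some choice of $\varepsilon_k\in(-\varepsilon,\varepsilon)$ makes $(s_k)$ unbounded.*

Put $Z_k=(s_k,(s_k-s_{k-1})/\sigma)$ and choose $\varepsilon_k=\psi(Z_k)$, where
$$\psi(s,w)=-\varepsilon\frac{sw}{s^2+w^2}.$$
The state never vanishes. Indeed, $s_k\ne0$ during the initial steps with $\lambda_k=0$, and afterwards $Z_{k+1}=0$ would imply $Z_k=0$.

The vector field $V(s,w)=(w,-(1+\psi(s,w))s)$, with $V(0)=0$, is homogeneous of degree one and globally Lipschitz. Along its nonzero trajectories,
$$\frac d{dt}|Z|^2=\frac{2\varepsilon s^2w^2}{|Z|^2}.$$
These trajectories cross the axes transversally, so $|Z|$ is strictly increasing. By compactness and homogeneity, the time-one map $\Psi$ satisfies $|\Psi(Z)|\ge(1+2\mu)|Z|$ for some $\mu>0$.

Since $\lambda_k\to1$, eventually $1-\lambda_k\le\sigma^2$. From then on, (18) gives
$$|Z_{k+1}-Z_k-\sigma V(Z_k)|\le C\sigma^2|Z_k|.$$
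The standard error bound for Euler's method gives $|Z_{k+n}-\Psi(Z_k)|\le C\sigma|Z_k|$, with $C$ independent of $n$ and $k$. So there is $n_0\ge4$ such that, for each $n\ge n_0$, we have $|Z_{k+n}|\ge(1+\mu)|Z_k|$ for all large $k$. This proves Step 1.

*Step 2: construction of $F$.*

For each $n\ge n_0$, choose $k_n$ and $\varepsilon_0,\dots,\varepsilon_{k_n-1}\in(-\varepsilon,\varepsilon)$ with $|s_{k_n}|>n^2$.

Each $\zeta_j$ is a polynomial in $\varepsilon_0,\dots,\varepsilon_{j-1}$. Moreover $\zeta_0=1$ and
$$\partial\zeta_{j+1}/\partial\varepsilon_j=-(1+\lambda_{j+1})\sigma^2\zeta_j.$$
By induction these polynomials are nonzero and pairwise distinct. After a small perturbation of the $\varepsilon_j$, the numbers $0,\zeta_0,\dots,\zeta_{k_n-1}$ are therefore distinct, and still $|s_{k_n}|>n^2$.

Using disjoint bumps, choose $h_n\in C_c^\infty(\mathbb R)$ with
$$|h_n'|\le\varepsilon,\qquad h_n(0)=h_n(\zeta_j)=0,\qquad h_n'(\zeta_j)=\varepsilon_j\quad(j<k_n).$$
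On $\ell^2(\{n\ge n_0\})$, define
$$F(x)_n=\frac1n\Big(x^{(n)}+\frac1nh_n\big(nx^{(n)}\big)\Big).$$
The derivative of the $n$th component lies in $\frac1n[1-\varepsilon,1+\varepsilon]$. Hence $F$ is injective, $\|F'\|\le\frac12$, and (TCC) holds. The diagonal entries of $F'$ are uniformly continuous and tend uniformly to zero as $n\to\infty$. So $F'$ is uniformly continuous.

Start with $x_0^{(n)}=1/n$ for $n\ge m$ and $x_0^{(n)}=0$ otherwise. This point is arbitrarily close to $0$ for large $m$. For $n\ge m$, the $n$th coordinate of the iteration equals $s_k/n$ up to step $k_n$. Thus $\|x_{k_n}\|>n$ for every $n\ge m$. ∎
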